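\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}
%------------------------------------------------------------------------------
\title{How Many Gravitons Would It Take?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
%------------------------------------------------------------------------------
\begin{abstract}
Rothman and Boughn concluded that single gravitons cannot be detected in
practice, but found no general law to that effect. We derive a law for the
decisive form of the question: when can the data rule out every classical
gravitational wave? Let a detector absorb at most a fraction $\eta\ll1$ of each
of $M$ modes, and $N$ gravitons on average. For every state of the field and
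every readout, some ensemble of classical waves reproduces all probabilities to
within $\varepsilon$, where $\varepsilon^2\le\min(N,\eta^2M)$ to leading order
in $\eta$. The threshold is sharp. Once $\eta^2M$ exceeds about $400$, there is
a state for which twenty absorbed gravitons, measured jointly, exclude all
classical waves at five standard deviations, however small $\eta$ may be. A
detector that only counts clicks needs $N\sim1/\eta$, up to a logarithm. For
Rothman and Boughn's Jupiter-mass detector this means more than $10^{26}$
clicks, whatever the source and even with no noise.

\vspace*{5mm}\noindent PACS: 03.65.Ta, 04.30.-w, 04.60.-m, 04.80.Nn, 42.50.Ar
\\ Keywords: Gravitons, Gravitational Waves, Nonclassical Radiation, Counting
Statistics, de Finetti Theorems.
\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}
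\label{intro}
%------------------------------------------------------------------------------
Gravitational waves are now observed routinely, yet nothing in the observations
requires them to be made of quanta. Dyson \cite{Dyson} asked whether any
experiment could reveal a single graviton. Rothman and Boughn \cite{RB},
henceforth RB, examined a hydrogen detector as massive as Jupiter. They found
that it could register gravitons under ideal conditions, but that it would be
defeated by its own opacity to electrons and by neutrinos. They left open
whether a general law lies behind these failures.

The question has since changed in two ways. Tobar et al.\ \cite{Tobar} and
Carney, Domcke and Rodd \cite{CDR} showed that much smaller devices can be
sensitive to the absorption of one graviton. The latter authors also stressed
that a classical wave produces the same clicks. To establish the graviton from
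incident radiation one needs data that no classical ensemble can produce, and
they showed that the standard signatures of this kind are suppressed by the
efficiency $\eta$ of the detector. The most general treatment known to us is
that of Bao et al.\ \cite{Bao}. They give an argument for any measurement on a
single cavity, and conclude that nonclassical features are always parametrically
harder to detect than the wave itself. Related results for Gaussian states are
in \cite{Miyauchi}.

A real search, however, intercepts an enormous number $M$ of modes, and small
effects may accumulate. The usual way to turn a quantum state into a classical
one is to add one quantum of noise to each mode. This gives an error of order
$\eta M$, which for large detectors is no bound at all. Nor can one assume that
the modes are independent, since the source might have entangled them.

In this paper we settle the problem for arbitrary states of arbitrarily many
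modes. There are three results. For any readout whatever, the error of the best
classical imitation is at most about $\eta\sqrt M$; more precisely, it is
governed by the RB count of absorbed gravitons with every occupation number
capped at $\eta$ (\S\ref{arbitrary}). This threshold is attained, and with only
a handful of gravitons, so the conclusion of \cite{Bao} does not extend to joint
measurements on many modes (\S\ref{determinant}). Finally, a detector that only
counts clicks needs about $1/\eta$ of them, whatever the state
(\S\ref{counters}). Numbers are given in \S\ref{sources}, and three technical
estimates are left to the Appendix.

Our methods come from quantum de Finetti theory. Jeronimo, Wu and Xu \cite{JWX}
recently proved that $k$ out of $n$ bosons with $d$ internal states are within
trace distance $4k\sqrt{d-1}/n$ of a mixture of identical product states. With
$k/n$ in the role of $\eta$, that theorem already contains the scaling
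$\eta\sqrt M$, and \S\ref{arbitrary} uses their method. What we add there is a
mode-by-mode bound with an asymptotically sharp constant, valid for unequal
efficiencies and indefinite particle number. For independent single photons, the
threshold of \S\ref{counters} is familiar from lossy boson sampling
\cite{OB,GRS}. We know of no earlier proof for arbitrary states.

%------------------------------------------------------------------------------
\section{Detection Criterion}
\label{criterion}
%------------------------------------------------------------------------------
We work in linearized gravity and adopt the detector model of
\cite{CDR,Bao,Miyauchi}. The wave transfers quanta linearly into degrees of
freedom that start in their ground state: photons in a magnet, phonons in a bar,
or weakly excited atoms. We treat the whole run, and all detectors taking part
in it, as one linear map. Its singular value decomposition supplies field modes
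$b_j$ and detector modes $a_j$ such that
\begin{equation}
a_j=\sqrt{\eta_j}\,b_j+\sqrt{1-\eta_j}\,v_j,\qquad j=1,\dots,M,
\label{model}
\end{equation}
where the $v_j$ are in vacuum. The field is in an arbitrary state $\rho$, with
mean occupation numbers $n_j$, and leaves the detector modes in a state
$\rho_d$. A \emph{readout} is any quantum operation and measurement performed on
$\rho_d$. The mean number of gravitons absorbed is
\begin{equation}
N=\sum_j\eta_jn_j ,
\end{equation}
and the RB detection criterion is $N\ge1$.

Let $\eta$ be an upper bound on all the $\eta_j$. Raising it slightly if
necessary, we take $\eta=1/R$ with $R\ge3$ an integer, and we write
\begin{equation}
\bar\eta=\frac{1}{R-2}=\frac{\eta}{1-2\eta}.
\end{equation}
For gravitons the difference between $\eta$ and $\bar\eta$ is negligible.

The model also covers detectors that are squeezed, nonlinear or subject to
feedback, provided $\eta$ is suitably defined. Suppose each detector operator
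$c$ that couples to a gravitational input $b(t)$ at rate $\gamma_g$ also couples
at rate $\gamma$ to an uncontrolled bath $v(t)$. The interaction is
$i\hbar c^\dagger(\sqrt{\gamma_g}\,b+\sqrt\gamma\,v)+\mathrm{h.c.}$, so the
apparatus sees only the combination (\ref{model}), with
$\eta_j=\gamma_g/(\gamma_g+\gamma)$. Everything done inside the apparatus is
then part of the readout. So is thermal noise in $v$, which is a random
displacement. The same observation limits quantum metrology in the presence of
loss \cite{DKG}.

A classical wave with amplitudes $\beta_j$ leaves the detector in the coherent
state $\ket\alpha$ with $\alpha_j=\sqrt{\eta_j}\beta_j$. A classical ensemble
leaves it in a mixture $\rho_{cl}$ of coherent states \cite{MW}. We define
\begin{equation}
\varepsilon=\inf_{\rho_{cl}}\tfrac12\|\rho_d-\rho_{cl}\|_1 .
\end{equation}
If every classical wave passes some test with probability at most $p$, then the
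true field passes it with probability at most $p+\varepsilon$. Our criterion for
establishing the graviton is therefore that $\varepsilon$ be of order unity. We
assume that the experimenter holds no other quantum system entangled with the
incident radiation. Classical information about the source is allowed: one
conditions on it and averages, using the concavity of the bounds below.

%------------------------------------------------------------------------------
\section{Classical Imitation: Heuristic Arguments}
\label{heuristic}
%------------------------------------------------------------------------------
The history of the photon suggests what to expect. The photoelectric effect has
a semiclassical explanation, whereas antibunching does not \cite{MW}. Suppose,
then, that each mode contains exactly one graviton. A mode gives one click with
probability $\eta$ and never gives two. A classical wave of the same intensity
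gives two with probability about $\eta^2/2$. To notice that the double clicks
are missing takes $M\sim\eta^{-2}$ modes, by which time $N\sim\eta^{-1}$ single
clicks have been recorded. Squeezing is no better. It lowers the variance of a
detector quadrature by a fraction $\eta$ at most, and resolving this again takes
$\eta^{-2}$ samples.

These examples suggest two conditions, $\eta^2M\gtrsim1$ and $\eta N\gtrsim1$.
They prove neither, because they treat the modes as independent. An entangled
state can carry a signature in every pair or triple of modes, and these far
outnumber the modes themselves. We shall find that the first condition is always
necessary. The second is necessary for counters, up to a logarithm, but fails in
general.

What restrains entanglement is that the detector takes so little of the wave.
The same radiation could have supplied $R=1/\eta$ detectors equally well, and
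quantum correlations cannot be shared freely among so many. We now make this
precise.

%------------------------------------------------------------------------------
\section{Arbitrary Readouts}
\label{arbitrary}
%------------------------------------------------------------------------------
Suppose first that all $\eta_j=\eta$ and that $\rho$ contains at most
$n_{max}$ gravitons. Imagine dividing the field with a symmetric beam splitter,
$b_j^\dagger\to R^{-1/2}\sum_{r=1}^R a_j^{(r)\dagger}$. We call the $R$ outputs
\emph{copies}; they are only a device of the proof. Each copy is in the state
$\rho_d$. Their joint state $\Omega$ is supported on vectors symmetric under
permutation of the copies, and it obeys
\begin{equation}
\big(a_j^{(r)}-a_j^{(s)}\big)\,\Omega=0 ,
\label{constraint}
\end{equation}
because the operator on the left commutes with each of the sums above and
annihilates the vacuum.

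Let $\mathcal F$ be the finite-dimensional space of states of one copy with at
most $n_{max}$ quanta. It is invariant under the $a_j$. For a unit vector
$\phi\in\mathcal F$ define the \emph{excess}
\begin{equation}
\nu_j(\phi)=\bra\phi a_j^\dagger a_j\ket\phi-|\bra\phi a_j\ket\phi|^2 ,
\end{equation}
which counts the quanta in mode $j$ beyond those of the coherent state with the
same mean amplitude. Also define the convex function
\[
g(\nu)=\nu-\frac{\sqrt{\nu(\nu+1)}}{R-1}.
\]
We claim that for every Hermitian $W$ on $\mathcal F$ and all $\kappa_j\ge0$,
\begin{equation}
\Tr W\rho_d\le\max_\phi\Big[\bra\phi W\ket\phi-\sum_j\kappa_j\,
g(\nu_j(\phi))\Big].
\label{dual}
\end{equation}

To prove this, consider on the symmetric subspace of $\mathcal F^{\otimes R}$
the operator
\begin{equation}
H=\frac1R\sum_rW^{(r)}-\frac{1}{R(R-1)}\sum_{r<s}\sum_j\kappa_j
\big(a_j^{(r)}-a_j^{(s)}\big)^\dagger\big(a_j^{(r)}-a_j^{(s)}\big),
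\end{equation}
with adjoints taken within $\mathcal F$. The second term plays the part of the
symmetry test in \cite{JWX}. By (\ref{constraint}), $\Tr H\Omega=\Tr W\rho_d$,
so the largest eigenvalue $\Lambda$ of $H$ is at least $\Tr W\rho_d$. Let $\Psi$
be a corresponding eigenvector. Following \cite{JWX}, choose the unit vector
$\phi$ that maximizes $|\langle\phi^{\otimes R}|\Psi\rangle|$. The maximum is
nonzero because tensor powers span the symmetric subspace, so we may rescale
$\Psi$ to make $\langle\phi^{\otimes R}|\Psi\rangle=1$. Let $\Psi_2$ be the
two-copy vector obtained by contracting $\Psi$ with $\phi$ on the other $R-2$
copies.

For $\chi\perp\phi$ and complex $z$, maximality gives
$|\langle(\phi+z\chi)^{\otimes R}|\Psi\rangle|\le(1+|z|^2\|\chi\|^2)^{R/2}$.
Expanding in $z$,
\[
\Big|1+R\bar z\langle\chi\otimes\phi|\Psi_2\rangle
+\tfrac12R(R-1)\bar z^2\langle\chi\otimes\chi|\Psi_2\rangle\Big|
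\le1+\tfrac12R|z|^2\|\chi\|^2+O(|z|^3).
\]
The phase of $z$ is arbitrary. Hence the linear term vanishes, and
$|\langle\chi\otimes\chi|\Psi_2\rangle|\le\|\chi\|^2/(R-1)$. It follows that
$\Psi_2=\phi\otimes\phi+B$, where $B$ is symmetric and orthogonal to $\phi$ in
each factor. Applying the last inequality to the sum and difference of two unit
vectors, and rescaling, gives
\begin{equation}
|\langle\chi\otimes\chi'|B\rangle|\le\frac{\|\chi\|\,\|\chi'\|}{R-1}
\qquad(\chi,\chi'\perp\phi).
\label{hessian}
\end{equation}

Now put $\delta_j=a_j-\bra\phi a_j\ket\phi$, so that
$a_j\otimes1-1\otimes a_j=\delta_j\otimes1-1\otimes\delta_j$. Both
$\delta_j\phi$ and $\delta_j^\dagger\phi$ are orthogonal to $\phi$. Their norms
satisfy $\|\delta_j\phi\|^2=\nu_j$ and $\|\delta_j^\dagger\phi\|^2\le\nu_j+1$,
with inequality possible because of the truncation to $\mathcal F$. Contracting
the eigenvalue equation with $\phi^{\otimes R}$, we find
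\begin{equation}
\Lambda=\bra{\phi^{\otimes R}}H\ket\Psi
=\bra\phi W\ket\phi-\sum_j\kappa_j\Big[\nu_j-
\langle\delta_j\phi\otimes\delta_j^\dagger\phi|B\rangle\Big].
\end{equation}
By (\ref{hessian}) the real part of the bracket is at least $g(\nu_j)$. This
proves (\ref{dual}).

Next consider the convex hull of all pairs $(\ket\phi\bra\phi,\,y)$ with
$y\in\mathbb R^M$ and $y_j\ge g(\nu_j(\phi))$. It is the sum of a compact convex
set and a closed cone, and so is closed. If it did not contain $(\rho_d,0)$, a
separating hyperplane would supply $W$ and $\kappa_j$ violating (\ref{dual}).
(The $\kappa_j$ would be nonnegative because the $y_j$ are unbounded above.)
Therefore $\rho_d$ is a mixture of pure states $\phi$ with
$\E\,g(\nu_j)\le0$ for all $j$ at once, where $\E$ denotes the average.
Convexity gives $g(\E\nu_j)\le0$, that is, $(R-1)^2\,\E\nu_j\le\E\nu_j+1$. Thus
\begin{equation}
\rho_d=\E\,\ket\phi\bra\phi ,\qquad
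\E\,\nu_j(\phi)\le\frac{1}{R(R-2)}=\frac{\eta^2}{1-2\eta}\quad
\mbox{for every }j.
\label{excess}
\end{equation}

The coefficient of $\eta^2$ cannot be lowered. If the field is a single graviton
in one mode, then $\rho_d=(1-\eta)\ket0\bra0+\eta\ket1\bra1$. A pure component
with one-quantum probability $p$ has $\nu=p^2$, and so every decomposition has
$\E\nu\ge\eta^2$.

For unequal efficiencies, obtain $\rho_d$ by first applying the uniform
efficiency $\eta$ and then attenuating mode $j$ by $\eta_j/\eta$. The second
step turns each $\phi$ into a state $\tau$, with mean amplitudes $\alpha_j$, and
multiplies its excess by $\eta_j/\eta$. By (\ref{excess}) the average excess is
now at most $\eta_j\bar\eta$. It also equals $\eta_jn_j-\E|\alpha_j|^2$, and so
is at most $\eta_jn_j$.

The probability of finding $\tau$ outside $\ket\alpha$ is at most the mean
number of quanta measured from $\ket\alpha$, which is $\sum_j\nu_j$. Hence
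\[
\tfrac12\big\|\tau-\ket\alpha\bra\alpha\big\|_1
\le\big(1-\bra\alpha\tau\ket\alpha\big)^{1/2}\le\Big(\sum_j\nu_j\Big)^{1/2}.
\]
We take $\rho_{cl}=\E\ket\alpha\bra\alpha$ and average, using the concavity of
the square root. To remove the cutoff, project $\rho$ onto at most $n_{max}$
gravitons and assign the remaining probability to the vacuum. This raises no
$n_j$, and the result tends to $\rho$ in trace norm as $n_{max}\to\infty$. We
conclude that \emph{for every state of the field and every readout}
\begin{equation}
\boxed{\;\varepsilon^2\le N_q\equiv\sum_j\eta_j\min(n_j,\bar\eta)
\le\min\big(N,\ \eta\bar\eta M\big).\;}
\label{law}
\end{equation}

The quantity $N_q$ is the RB count with each occupation number capped at
$\bar\eta$. Making the wave brighter than this raises $N$ but leaves $N_q$
unchanged. Notice also that $\E|\alpha_j|^2\le\eta_jn_j$, so the imitating
ensemble is no more intense than the true field in any mode.

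%------------------------------------------------------------------------------
\section{Determinant States}
\label{determinant}
%------------------------------------------------------------------------------
By (\ref{law}), establishing the graviton requires both $N\gtrsim1$ and
$\eta^2M\gtrsim1$. We now show that these conditions are enough, for a suitable
state and readout. The state is the bosonic form of the antisymmetric state that
Christandl et al.\ \cite{CKMR} used to test de Finetti bounds.

Take $\eta_j=\eta$, arrange $d^2\le M$ modes in a square array $b_{il}$, and let
the field be in the $d$-graviton state
\begin{equation}
\ket D=\frac{1}{\sqrt{d!}}\,\det(b^\dagger)\ket0 .
\end{equation}
The number $k$ of gravitons absorbed is binomial, with mean $N=\eta d$. Losing a
graviton amounts to applying some $b_{il}$, which differentiates the
determinant. Repeated derivatives of a determinant are minors, up to sign, or
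zero. Consequently $\rho_d$ is supported on the span of the vectors
\begin{equation}
\ket{I,J}=\frac{1}{\sqrt{k!}}\,\det(a^\dagger_{IJ})\ket0 ,
\end{equation}
where $I$ and $J$ are sets of $k$ rows and $k$ columns. These vectors are
orthonormal, since different minors have no monomial in common.

Let the test be the projector onto the span of all $\ket{I,J}$ with $k\ge s$.
The true field passes whenever at least $s$ gravitons are absorbed. A classical
wave produces a coherent state with some matrix of amplitudes $\alpha$; put
$\mu=\Tr\alpha\alpha^\dagger$. Its weight on the minors of size $k$ is
\begin{equation}
\frac{e^{-\mu}}{k!}\sum_{I,J}|\det\alpha_{IJ}|^2
=\frac{e^{-\mu}}{k!}\,e_k(\alpha\alpha^\dagger)
\le\frac{1}{k!}\cdot\frac{e^{-\mu}\mu^k}{k!}.
\end{equation}
Here $e_k$ is the $k$th elementary symmetric polynomial of the eigenvalues. The
equality is the Cauchy--Binet formula, and the inequality is $e_k\le\mu^k/k!$.
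The last factor is a Poisson probability, so summing over $k\ge s$ shows that
\emph{every classical ensemble passes with probability at most $1/s!$}.
Therefore
\begin{equation}
\boxed{\;\varepsilon\ge\Pr(k\ge s)-\frac{1}{s!}.\;}
\label{converse}
\end{equation}

For example, take $d=20/\eta$ and $s=10$. A classical ensemble passes with
probability at most $1/10!<2.8\times10^{-7}$, which is the five-sigma level. By
the Chernoff bound, the true field fails with probability at most
$e^{-20}(20e/9)^9<0.03$. Twenty absorbed gravitons suffice, whatever the value
of $\eta$. The cost is $M\ge400/\eta^2$ modes.

In general, suppose $M$ modes are available and the mean number absorbed may be
at most $N$. Choose $d=\lfloor\min(N/\eta,\sqrt M)\rfloor$ and
$s=\lceil\eta d/2\rceil$. Then $\Pr(k<s)\le e^{-\eta d/8}$, and (\ref{converse})
tends to one as $\eta d\to\infty$. Together with (\ref{law}) this fixes the
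threshold: \emph{the largest possible $\varepsilon$ tends to zero as
$\min(N,\eta^2M)\to0$ and to one as $\min(N,\eta^2M)\to\infty$}, uniformly in
$\eta\le1/3$.

%------------------------------------------------------------------------------
\section{Click Counters}
\label{counters}
%------------------------------------------------------------------------------
The test just described requires storing the absorbed quanta and measuring them
jointly. The RB detector does nothing of the kind, since it registers each
electron separately. We define a \emph{click counter} to be any fixed passive
linear network followed by counting in finitely many channels,
\begin{equation}
c_i=\sum_jU_{ij}a_j+\mbox{vacuum terms},\qquad U^\dagger U=1 .
\end{equation}
The label $i$ may specify the place, time and energy of a click, and there may
be many more channels than modes. Unmonitored channels are included in $U$ and
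ignored afterwards. Dark counts and dead time amount to further classical
processing of the record $x=(x_i)$. This class includes the coincidence and
counting statistics proposed for gravitons, as in \cite{CDR,Tocc}, when they are
measured without a local oscillator or quantum control of the detector.

A coherent state $\ket\alpha$ gives independent Poisson counts with means
$|(U\alpha)_i|^2$. Let $P$ be the true distribution of $x$, and let
$\varepsilon_c$ be its total variation distance from the set of distributions
produced by classical ensembles.

Two simplifications are available. By applying the attenuations $\eta_j/\eta$ to
the field first, we may take all $\eta_j=\eta$ without changing $N$. Also, a
counter is blind to coherence between different total graviton numbers. Since
$\varepsilon_c$ is convex in $P$, and our bound will be concave in $N$, we may
assume the field has exactly $n\ge1$ gravitons. Then $N=\eta n$.

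We again use the $R$ copies, but now we measure some of them and condition on
the results, as in the de Finetti theorems of Brand\~ao and Harrow \cite{BH}.
There are $q=\lfloor(R-1)/2\rfloor\ge1/(2\bar\eta)$ rounds. In each round one
copy is sent to the click counter, and every mode of another copy is
heterodyned. At least one copy is never touched. The untouched copies remain
symmetric and continue to obey (\ref{constraint}). Given the results of the
first $r$ rounds, define for any one of them
\begin{equation}
(m_r)_j=\langle a_j\rangle,\qquad
(\Gamma_r)_{jl}=\langle a_l^\dagger a_j\rangle,\qquad
C_r=\Gamma_r-m_rm_r^\dagger\ge0 .
\end{equation}
Both $m_r$ and $\Gamma_r$ are conditional expectations, and hence martingales in
$r$. We follow two averages of convex functions,
\begin{equation}
\Phi_r=\E\Tr\Gamma_r\ln\Gamma_r,\qquad\Theta_r=\E|m_r|^2 ,
\end{equation}
which can only increase with $r$.

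Neither can increase very much. Since $\Gamma_0$ is an $M\times M$ matrix of
trace $N$, we have $\Phi_0\ge N\ln(N/M)$. Every eigenvalue of $\Gamma_q$ is at
most $n$, and $\E\Tr\Gamma_q=N$, so $\Phi_q\le N\ln n$. Finally,
$|m_q|^2\le\Tr\Gamma_q$. Thus
\begin{equation}
\Phi_q-\Phi_0\le N\ln(M/\eta),\qquad\Theta_q-\Theta_0\le N .
\label{budget}
\end{equation}

Fix $r<q$. Given the results of the first $r$ rounds, we compare three
distributions of counts:
\begin{itemize}
\item $P_r$, the true distribution for an untouched copy;
\item $\pi_r$, that of independent Poisson counts with means
$\lambda_i=(U\Gamma_rU^\dagger)_{ii}$;
\item $G_r$, that produced by a classical wave whose amplitudes $\alpha$ are
complex Gaussian, with mean $m_r$ and circularly symmetric covariance $C_r$.
\end{itemize}
Averaging over the results gives $\E P_r=P$, while $\E G_r$ comes from a
classical ensemble. The distribution $\pi_r$ is only an intermediary, since it
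need not arise from any wave in the $M$ modes. With $S$ denoting relative
entropy, we prove in the Appendix that
\begin{align}
\E\,S(P_r\|\pi_r)&\le\Phi_{r+1}-\Phi_r, \label{est1}\\
S(G_r\|\pi_r)&\le4\Tr C_r^2, \label{est2}\\
\E\Tr C_r^2(1+C_r)^{-1}&\le\Theta_{r+1}-\Theta_r . \label{est3}
\end{align}

Pinsker's inequality bounds the squared total variation distance by $S/2$. By
(\ref{est2}), the squared distance between $G_r$ and $\pi_r$ is then at most
\[
\min\big(1,\,2\Tr C_r^2\big)\le4\Tr C_r^2(1+C_r)^{-1}.
\]
To check the last step, note that if no eigenvalue of $C_r$ exceeds one, the
right side is at least $2\Tr C_r^2$; otherwise it is at least $2$. The triangle
inequality, with (\ref{est1}) and (\ref{est3}), now gives
\begin{equation}
\varepsilon_c\le\sqrt{\tfrac12(\Phi_{r+1}-\Phi_r)}+2\sqrt{\Theta_{r+1}-\Theta_r}
\end{equation}
for each $r$. We average over $r=0,\dots,q-1$ and use (\ref{budget}),
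$1/q\le2\bar\eta$ and $2\sqrt2<3$. The result is that \emph{for every state of
the field and every click counter}
\begin{equation}
\boxed{\;\varepsilon_c\le\Big(3+\sqrt{\ln(M/\eta)}\Big)\sqrt{\bar\eta N}.\;}
\label{clicklaw}
\end{equation}

Apart from the logarithm, this threshold is also attained. Put one graviton in
each mode, so that $N=\eta M$, and give each mode its own channel. Let the test
be that at least $N/2$ channels click and none clicks twice. The true field
passes with probability at least $1-e^{-N/8}$. For Poisson counts with means
$\mu_i$ summing to $\mu$, the probability of $k$ single clicks and no others is
\[
e^{-\mu}e_k(\mu_1,\dots,\mu_M)\le e^{-\mu}\binom Mk\Big(\frac\mu M\Big)^k
\le\frac{e^{-\mu}\mu^k}{k!}\,e^{-k(k-1)/2M},
\]
by Maclaurin's inequality. Summing over $k\ge N/2$, with $N\ge2$, shows that a
classical ensemble passes with probability at most $e^{-\eta(N-2)/8}$. Hence
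$\varepsilon_c\to1$ as $\eta N\to\infty$.

%------------------------------------------------------------------------------
\section{Graviton Sources}
\label{sources}
%------------------------------------------------------------------------------
The inequalities above are exact within the model (\ref{model}). We now evaluate
them with standard cross sections and mode counting, so the figures in this
section are estimates.

Consider first the RB detector. Their ionization cross section,
\[
\sigma=\frac{3072\pi}{5}\,\frac{(ak)^5}{(1+a^2k^2)^5}\,\ell_{pl}^2 ,
\]
with $a$ the Bohr radius and $k$ the electron wavenumber, never exceeds
$61\,\ell_{pl}^2\approx1.6\times10^{-64}\,\mathrm{cm^2}$. A hydrogen sphere with
Jupiter's mass and radius has about $1.1\times10^{34}$ atoms per
$\mathrm{cm^2}$ along a diameter. We may therefore take $\eta=2\times10^{-30}$.
Even counting all modes up to the Planck frequency that cross the detector in
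the age of the universe, $M<10^{150}$. Then (\ref{clicklaw}) becomes
\begin{equation}
\varepsilon_c\le24\sqrt{\eta N}\approx3.4\times10^{-14}\sqrt N .
\end{equation}
To reach $\varepsilon_c=1/2$ takes more than $10^{26}$ clicks. The most
favorable source considered by RB, a nearby white dwarf, gave $N\sim10^{13}$
before any practical losses. For that number $\varepsilon_c\lesssim10^{-7}$.

No cosmic background does much better. Suppose the entire critical density,
$u\approx8\times10^{-9}\,\mathrm{erg\,cm^{-3}}$, consists of gravitons just
energetic enough to ionize hydrogen, in any quantum state. In the age of the
universe the detector absorbs at most about $1.5\times10^{21}$ of them, and
$\varepsilon_c<2\times10^{-3}$. None of this relies on neutrino backgrounds or
on the difficulty of collecting the electrons.

For arbitrary readouts we turn to (\ref{law}). Let a stationary detector run for
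a time $t$. Let $\sigma(\omega)$ now be the cross section of the whole detector,
maximized over direction and polarization, and let $F(\omega)$ be the total
graviton flux per unit frequency. Unit occupation of every mode corresponds to
$F=\omega^2/\pi^2c^2$. Hence
\begin{equation}
N_q\le t\int\sigma(\omega)\,
\min\Big\{F(\omega),\ \frac{\bar\eta\,\omega^2}{\pi^2c^2}\Big\}\,d\omega .
\end{equation}
Suppose $\sigma\le\sigma_0$, and that the radiation has mean energy density $u$
at the detector. Use the second entry of the minimum below some frequency
$\omega_*$, and the first above it. This gives
\[
N_q\le\sigma_0t\,\Big(\frac{\bar\eta\,\omega_*^3}{3\pi^2c^2}
+\frac{uc}{\hbar\omega_*}\Big).
\]
The best choice is $\omega_*^4=\pi^2uc^3/\hbar\bar\eta$, which yields
\begin{equation}
\varepsilon^2\le\frac{4}{3\sqrt\pi}\;\bar\eta^{1/4}\,\sigma_0\,ct\,
\Big(\frac{u}{\hbar c}\Big)^{3/4}.
\label{cosmic}
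\end{equation}
All reference to the spectrum and quantum state of the source has disappeared.

As an example, take a $10\,$T field filling a sphere of diameter $\ell=100\,$m,
operated for a century. The Gertsenshtein conversion probability \cite{CDR} is
at most $GB^2\ell^2/c^4<10^{-31}$ in Gaussian units, so
$\sigma_0<8\times10^{-24}\,\mathrm{cm^2}$. At the critical density,
$(u/\hbar c)^{3/4}\approx2\times10^6\,\mathrm{cm^{-3}}$. If this energy were
concentrated at $10\,$GHz, the magnet would absorb some $10^4$ gravitons and
satisfy the RB criterion comfortably. Yet (\ref{cosmic}) gives
$\varepsilon\lesssim5\times10^{-3}$, for any spectrum and any readout. The cap
at $\bar\eta$ is essential here. With occupation numbers capped only at one, the
right side of (\ref{cosmic}) would be about $10^3$.

%------------------------------------------------------------------------------
\section{Discussion}
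\label{discussion}
%------------------------------------------------------------------------------
RB accepted a click as evidence of a graviton when the wave held less than one
quantum per cubic wavelength. Our results replace that rule. For a counter, the
figure of merit is $\eta N$, up to a logarithm. For the best conceivable readout
and source, it is $\min(N,\eta^2M)$. In each case we have shown both that
classical waves suffice below the threshold and that some state defeats them
above it.

The gap between the two thresholds is real. Low efficiency does not by itself
make the quantum nature of a wave harder to establish than its presence, as the
determinant state shows. That example is a matter of principle only: we know of
no source for the state and no practical way to make the measurement. It does
explain why (\ref{clicklaw}) must be restricted to counters. For the
Jupiter-mass detector in a background at the critical density, (\ref{cosmic}) is
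not small, and we have not excluded success with a joint readout.

Our bounds concern incident radiation, compared with mixtures of coherent
states. They do not address effects of the gravitational vacuum, such as
spontaneous emission or the detector-squeezing witness of \cite{Miyauchi}, which
are common to both sides of that comparison. Nor do they address entanglement
produced by the Newtonian interaction, or an experiment in which the observer
makes the gravitons and keeps a system entangled with them. On the mathematical
side, we do not know whether the logarithm in (\ref{clicklaw}) can be removed.

Within these limits there is a law of the kind RB sought. It does not forbid a
detector to absorb gravitons. It says that unless $N_q$ is of order one or
larger, a classical wave would have given the same data.

%------------------------------------------------------------------------------
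\section*{Appendix: Counting Statistics and Entropy}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
%------------------------------------------------------------------------------
Here we prove (\ref{est1})--(\ref{est3}). We fix the results of the first $r$
rounds and drop the subscript $r$ on conditional quantities. At least three
copies are still untouched. Channels with $\lambda_i=0$ never click and are
omitted.

We need Wu's logarithmic Sobolev inequality \cite{Wu}. Let $\pi$ be the product
of Poisson distributions with means $\lambda_i$, and let $x+e_i$ be the record
$x$ with one more count in channel $i$. For positive $f$, with
$f_i(x)=f(x+e_i)$, the inequality reads
\[
\E_\pi f\ln f-\E_\pi f\,\ln\E_\pi f\le\sum_i\lambda_i\,
\E_\pi\big[f_i\ln(f_i/f)-f_i+f\big].
\]
Taking $f=Q/\pi$ for a distribution $Q$ gives
\begin{equation}
S(Q\|\pi)\le\E_Q\sum_i\Big[\hat\lambda_i\ln\frac{\hat\lambda_i}{\lambda_i}
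-\hat\lambda_i+\lambda_i\Big],\qquad
\hat\lambda_i(x)=\frac{(x_i+1)\,Q(x+e_i)}{Q(x)} .
\label{wu}
\end{equation}
By a limit, this also holds when $Q$ has finite support, provided $Q(x)=0$
implies $Q(x+e_i)=0$.

Consider first the true counts, $Q=P_r$. Let $\Pi_x$ project the counted copy
onto the record $x$, and let $c_i'$ be the channel operators of a spare copy
sent through an identical network. By (\ref{constraint}), $c_i'$ acts on the
state as $c_i$ does. Therefore
\begin{equation}
\langle\Pi_x\,c_i'^\dagger c_i'\rangle=\langle c_i^\dagger\Pi_xc_i\rangle
=(x_i+1)\,Q(x+e_i).
\end{equation}
This verifies the condition on the support. It also shows that
$\hat\lambda_i(x)=(U\Gamma^xU^\dagger)_{ii}$, where $\Gamma^x$ is the matrix
$\Gamma$ of the spare copy once $x$ is known.

The map taking $\Gamma$ to the diagonal of $U\Gamma U^\dagger$ is completely
positive and preserves the trace, so it cannot increase relative entropy
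\cite{Lindblad}. The sum in (\ref{wu}) is thus at most
$\Tr[\Gamma^x(\ln\Gamma^x-\ln\Gamma)-\Gamma^x+\Gamma]$. Since
$\E_Q\Gamma^x=\Gamma$,
\begin{equation}
S(P_r\|\pi_r)\le\E_Q\Tr\Gamma^x\ln\Gamma^x-\Tr\Gamma\ln\Gamma .
\end{equation}
By convexity, conditioning also on the heterodyne result of the same round can
only increase the first term. Averaging over the earlier rounds gives
(\ref{est1}).

Next take $Q=G_r$. The channel amplitudes $w=U\alpha$ are Gaussian, with mean
$\mu=Um$ and covariance $K=UCU^\dagger$, and $\lambda_i=|\mu_i|^2+K_{ii}$. For a
mixture of Poisson distributions, Bayes' rule gives
$\hat\lambda_i(x)=\E(|w_i|^2\,|\,x)$, whose mean is $\lambda_i$. Using
$\ln z\le z-1$ in (\ref{wu}), we obtain
\begin{equation}
S(G_r\|\pi_r)\le\sum_i\frac{\mathrm{Var}\,\hat\lambda_i}{\lambda_i}.
\label{var}
\end{equation}

Fix $i$. If $K_{ii}=0$ the variance vanishes. Otherwise put
$y=(K^2)_{ii}/K_{ii}$ and $h=\sqrt{K_{ii}/y}$. Regressing $w$ on $w_i$ gives
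\[
w=\mu+\beta\,\frac{Ke_i}{|Ke_i|}+\zeta ,
\]
where $\beta$ is a centered complex Gaussian with $\E|\beta|^2=y$, and $\zeta$
is independent of $\beta$ with $\zeta_i=0$. The coherent state $\ket w$ is
therefore obtained from the one-mode state $\ket\beta$ by a random displacement
that does not depend on $\beta$. It follows that $x$ is the outcome of some
measurement $\{E_x\}$ on $\ket\beta$. The quantity being estimated is
\[
f(\beta)=|w_i|^2-\lambda_i=h(\bar\mu_i\beta+\mu_i\bar\beta)+h^2(|\beta|^2-y).
\]

The state $\theta=\E\ket\beta\bra\beta$ is thermal with mean number $y$, and
satisfies $a\theta=\frac{y}{1+y}\theta a$. Together with
$a\ket\beta=\beta\ket\beta$, this implies
$\E[f(\beta)\ket\beta\bra\beta]=\frac12(L\theta+\theta L)$, where
\begin{equation}
L=\frac{2hy}{1+2y}\,(\bar\mu_ia+\mu_ia^\dagger)
+\frac{h^2y}{1+y}\,(a^\dagger a-y).
\end{equation}
The Cauchy--Schwarz inequality, applied as in quantum estimation theory
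\cite{BC}, gives
$|\Tr E_xL\theta|^2\le(\Tr E_x\theta)(\Tr E_xL\theta L)$. Hence
\begin{align}
\mathrm{Var}\,\hat\lambda_i
=\sum_x\frac{(\mathrm{Re}\Tr E_xL\theta)^2}{\Tr E_x\theta}
&\le\Tr\theta L^2
=\frac{4h^2y^2|\mu_i|^2}{1+2y}+\frac{h^4y^3}{1+y}\nonumber\\
&\le4h^2y^2\big(|\mu_i|^2+h^2y\big)=4(K^2)_{ii}\,\lambda_i .
\end{align}
Inserting this in (\ref{var}) and using $\Tr K^2=\Tr C^2$ proves (\ref{est2}).

The last estimate is a quantum version of the Gaussian conditioning argument in
\cite{EM}. Let $z$ be the vector of heterodyne results for one copy, and let
$m^z$ be the mean amplitude of a spare copy once $z$ is known. Heterodyning
measures antinormally ordered moments, so $\E(z-m)(z-m)^\dagger=C+1$. By
(\ref{constraint}), $\E(m^z-m)(z-m)^\dagger=C$. Therefore
\begin{equation}
0\le\E\big|m^z-m-C(1+C)^{-1}(z-m)\big|^2
=\E|m^z|^2-|m|^2-\Tr C^2(1+C)^{-1}.
\end{equation}
Conditioning also on the counts of the same round can only increase
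$\E|m^z|^2$. Averaging over the earlier rounds gives (\ref{est3}).

\end{document}
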